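\documentclass[11pt]{article}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bO}{\bm{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathfrak{e}}
\def\A{{\bf A}}\def\B{{\bf B}}\def\bC{{\bf C}}\def\G{{\bf G}}\def\bI{{\bf I}}
\def\J{{\bf J}}\def\bP{{\bf P}}\def\Q{{\bf Q}}\def\R{{\bf R}}\def\bS{{\bf S}}
\def\U{{\bf U}}\def\Y{{\bf Y}}\def\Z{{\bf Z}}\def\s{{\bf s}}\def\e{{\bf e}}
\def\bu{{\bf u}}\def\bv{{\bf v}}\def\w{{\bf w}}

\begin{document}
\title{Spearman's rank correlation matrices in all dimensions: The optimal Berry--Esseen bound and its applications}
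\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the linear spectral statistics of Spearman's correlation matrix, computed from $n$ observations of $p$ independent features, approach their Gaussian limit. For smooth test functions the Kolmogorov distance is $O(1/\min\{n,p\})$, with no relation assumed between $n$ and $p$, and this order is optimal. This sharpens the central limit theorem of Chen and Wang, which requires proportional growth and continuous data and gives no rate. With ties or general scores the bound is $O(K^4/\min\{n,p\})$, where $K$ is the largest standardized score, and the exponent $4$ is optimal as well. The main tool is a second order Poincar\'e inequality for independent random permutations. As applications, we bound the size errors of two independence tests.
\end{abstract}

\section{Introduction}
Many tests on the dependence structure of a random vector use a linear spectral statistic (LSS), that is, the sum of a function over the eigenvalues of a covariance or correlation matrix. When the dimension $p$ is comparable to the sample size $n$, random matrix theory (RMT) supplies the null distribution. The basic result is the central limit theorem (CLT) of \cite{BS} for sample covariance matrices.

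Ranks remove the moment conditions that such results need. For Spearman's correlation matrix, \cite{BZ} obtained the Mar\v{c}enko--Pastur (MP) law and \cite{BLPZ} proved the CLT for polynomials. \cite{CW} extended the CLT to analytic functions, which covers the log-determinant. Both CLTs assume $p/n\to y\in(0,\infty)$ and continuous marginals, and neither bounds the error of the normal approximation. For data with ties, \cite{DFH} studied the limiting spectral distributions of rank correlation matrices.

Rates are available for other models. \cite{Ch09} gave total variation bounds when the entries are smooth functions of Gaussian variables. For Wigner matrices, \cite{BH} obtained the Kolmogorov rate $n^{-1/2+\eps}$ or $n^{-1+\eps}$, depending on the test function and the diagonal entries. For sample covariance matrices generated by independent entries, \cite{CHBH} obtained $n^{-1/2+\eps}$. \cite{Zhao} found sharp bounds for the log-determinant of a Gaussian sample correlation matrix. These results do not apply to ranks, which are discrete and dependent within each feature. We know of no earlier rate for general LSS of Spearman's matrix.

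In this paper we determine the optimal rate. The proof of \cite{CW} writes an LSS as a martingale with one increment for each feature, and the usual third moment bound for such a sum is of order $p^{-1/2}$. We instead exchange two ranks of one feature at a time. Our contributions are the following.
\begin{enumerate}
\item For continuous data we prove the CLT with error $C/\min\{n,p\}$, for all $n$ and $p$. The mean and variance are explicit, and the test function needs only finitely many derivatives near the limiting support.
\item We allow ties and arbitrary scores, which may differ between features. When $p\asymp n$, the CLT holds if all atoms have mass at most $1-\tau$ with $\tau\sqrt n\to\infty$.
\item We show that neither the rate nor the threshold $n^{-1/2}$ for $\tau$ can be improved.
\item We prove a Kolmogorov bound for arbitrary functions of independent uniform permutations, in terms of their first and second differences (Lemma \ref{lem:stein}).
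\end{enumerate}

Section 2 fixes the notation and Section 3 states the results. Section 4 treats independence tests and Section 5 lists what remains open. The main proof is in Section 6, and the remaining proofs are in the Appendix.

\section{Preliminary result in RMT}
Throughout, $n\ge2$, $p\geq 1$ and
\[
N=n-1,\quad y=p/N,\quad m=\min\{p,N\},\quad M=\max\{p,N\},\quad c=\sqrt y+1/\sqrt y.
\]
The map $\lambda\mapsto\lambda/\sqrt y-c$ sends the interval $[(1-\sqrt y)^2,(1+\sqrt y)^2]$ to $[-2,2]$. It sends $p$ times the continuous part of the MP law $F_y$ to
\[
\nu(dx)=\sqrt{pN}\,\frac{\sqrt{4-x^2}}{2\pi(x+c)}\,dx,\qquad |x|\le 2,
\]
a measure of mass $m$. Let $\theta=\theta(z)$ be the Stieltjes transform of the semicircle law. With $\theta_1=\theta(z_1)$,
\begin{equation}\label{eq:theta}
\theta^2+z\theta+1=0,\qquad \theta'=\frac{\theta^2}{1-\theta^2},\qquad \frac{\theta-\theta_1}{z-z_1}=\frac{\theta\theta_1}{1-\theta\theta_1}.
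\end{equation}
On bounded sets, $1/|\theta|$ and $|\Im z|/(1-|\theta|)$ are bounded. Since $\theta(-c)=\sqrt{m/M}$, partial fractions give
\[
g_0(z):=\int\frac{\nu(dx)}{x-z}=\frac{\sqrt{pN}\,\theta(z)-m}{z+c}.
\]

The limiting mean and variance are expressed through Chebyshev coefficients:
\[
\hat f_k=\frac1\pi\int_0^\pi f(2\cos t)\cos(kt)\,dt,\qquad
\mu(f)=\sum_{k\ge1}\hat f_{2k}-2\hat f_2,\qquad \sigma^2(f)=2\sum_{k\ge2}k\hat f_k^2.
\]
Thus $\sigma(f)>0$ unless $f$ is affine on $[-2,2]$. The $k$th coefficient of $x\mapsto(x-z)^{-1}$ is $\phi_k(z)=(-1)^k\theta^{k-1}\theta'$.

We pass from resolvents to test functions by the Helffer--Sj\"ostrand formula. For real $f\in C^r_c(\mR)$, let $\tilde f(x+iv)=\chi(v)\sum_{k<r}f^{(k)}(x)(iv)^k/k!$. Here $\chi$ is a fixed smooth even function with $0\le\chi\le1$, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Then
\begin{equation}\label{eq:HS}
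f(x)=\frac1\pi\int_{\mathbb C}\frac{\bar\partial\tilde f(z)}{x-z}\,d^2z,\qquad |\bar\partial\tilde f(z)|\le C_r\|f\|_{C^r}|\Im z|^{r-1}.
\end{equation}

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. The Kolmogorov distance is $d_K$, and $Z$ is a standard normal variable. Finally, $V\subset\mR^n$ is the $N$-dimensional space of vectors with sum zero, and $\bP$ is the orthogonal projection onto $V$.

\section{Main result}
\subsection{Permuted score matrix}
Let $\s_1,\dots,\s_p\in\mR^n$ be independent. Each $\s_j$ is a uniformly random rearrangement of a deterministic vector, which may depend on $j$, and
\begin{equation}\label{eq:model}
\sum_{a=1}^ns_{ja}=0,\qquad\sum_{a=1}^ns_{ja}^2=1,\qquad\max_a|s_{ja}|\le\frac K{\sqrt n}.
\end{equation}
Necessarily $K\ge1$. Let $\bS$ be the $p\times n$ matrix with rows $\s_j^\top$, and put $\brho=\bS\bS^\top$. This correlation matrix has rank at most $m$. With $\lambda_1,\dots,\lambda_m$ its $m$ largest eigenvalues, set
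\[
\xi_i=\frac{\lambda_i}{\sqrt y}-c,\qquad T(f)=\sum_{i=1}^mf(\xi_i)-\int f\,d\nu,\qquad
\Delta(f)=d_K\Big(\frac{T(f)-\mu(f)}{\sigma(f)},Z\Big).
\]

\begin{thm}\label{thm:main}
There is an absolute integer $r$ with the following property. Let $\delta\in(0,1]$ and let $f:\mR\to\mR$ be of class $C^r$ on $[-2-\delta,2+\delta]$, with $C^r$ norm $\|f\|$ there and $\sigma(f)>0$. Under \eqref{eq:model}, for all $n$, $p$ and $K$,
\[
\Delta(f)\le C_\delta\,\frac{\|f\|^2}{\sigma^2(f)}\cdot\frac{K^4}{m},
\]
where $C_\delta$ depends only on $\delta$.
\end{thm}

\begin{remark}
Nothing is assumed about $f$ outside $[-2-\delta,2+\delta]$, and $f$ may depend on $n$ and $p$. The model includes normal scores, for which $K^2=O(\log n)$. It also includes the permutation distribution of Pearson's correlation matrix given the observed values.
\end{remark}

\subsection{Spearman's rank correlation matrix}
Let $X_{aj}$, $1\le a\le n$, $1\le j\le p$, be independent, with a law that depends only on $j$. Let $\s_j$ be the vector of midranks of $X_{1j},\dots,X_{nj}$, centered and scaled to unit length. If the feature is constant, define $\s_j$ arbitrarily. Then $\brho$ is Spearman's correlation matrix.

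\begin{thm}\label{thm:spearman}
Let $f$ be as in Theorem \ref{thm:main} and write $C_f=C_\delta\|f\|^2/\sigma^2(f)$. For all $n$ and $p$:
\begin{enumerate}
\item[(i)] If the marginal laws are continuous, then $\Delta(f)\le 9C_f/m$.
\item[(ii)] If every atom of every marginal law has mass at most $1-\tau$, where $0<\tau\le1$, then
\[
\Delta(f)\le\frac{144\,C_f}{\tau^2m}+2pe^{-n\tau/16}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
For $f(x)=\varphi(1+y+\sqrt y\,x)$ we have $T(f)=\tr\varphi(\brho)-p\int\varphi\,dF_y$. Since $T$ is linear in $f$, part (i) and the Cram\'er--Wold device recover the joint CLTs for Spearman's matrix and its Gram matrix in Theorems 3.1 and 3.2 of \cite{CW}. They center at the ratio $p/n$. As they point out, centering at $p/(n-1)$ removes one term from the mean.
\end{remark}

\subsection{Optimality}
Both factors in $K^4/m$ are already sharp for $f(x)=x^2$, for which $T(f)$ is an affine function of $\tr\brho^2$.

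\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(i)] There are absolute constants $c_0,m_0>0$ such that, for continuous marginals and all $n,p$ with $m\ge m_0$,
\[
\inf_{\mu\in\mR,\ \sigma>0}d_K(\tr\brho^2,\mu+\sigma Z)\ge c_0/m .
\]
\item[(ii)] If $p=N$ and the $X_{aj}$ are Bernoulli with mean $n^{-1/2}$, then $\liminf_n\Delta(x^2)>0$. The same holds conditionally on every feature having $\lfloor\sqrt n\rfloor$ ones, in which case \eqref{eq:model} holds with $K^4/m\to1$.
\end{enumerate}
\end{thm}

By (i), no other centering or scaling gives a better rate. By (ii), the exponent $4$ in Theorem \ref{thm:main} cannot be lowered, and the CLT can fail when $\tau\sqrt n$ stays bounded.

\begin{remark}
The use of the third cumulant for a lower bound follows \cite{BH}, whose bound loses a factor $n^{-\eps}$. The failure in (ii) comes from an inflated variance of $\tr\brho^2$. \cite{LPXZ} found the same effect for Pearson's matrix under heavy tails.
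\end{remark}

\section{Application}
Two standard statistics for testing mutual independence are $\tr\brho^2$ \citep{BLPZ} and $\log|\brho|$ \citep{CW}. Their standardized forms are
\[
L_2=\frac{\tr\brho^2-p-p(p-1)/N}{2y},\qquad
L_{\log}=\frac{\log|\brho|-(p-N+\frac12)\log(1-y)+p-y}{\sqrt{-2\log(1-y)-2y}}.
\]

\begin{thm}\label{thm:tests}
Under \eqref{eq:model}, $d_K(L_2,Z)\le CK^4/m$ with an absolute constant $C$. If $y\le y_0<1$, then $d_K(L_{\log},Z)\le C(y_0)K^4/p$.
\end{thm}

Let $Z_\alpha$ be the upper $\alpha$ quantile of $Z$. For continuous data, the rejection regions $\{L_2>Z_\alpha\}$ and $\{L_{\log}<-Z_\alpha\}$ therefore have size $\alpha+O(1/m)$ in these ranges, uniformly in $\alpha$. The same critical values apply to midranks, conditionally on the pattern of ties, and $K$ can be read off from the data.

\section{Discussion}
For continuous data the order of the error is now known for all $n$ and $p$, but several questions remain. We have not tried to find the smallest $r$. The factor $K^4$ is shown to be sharp only for proportional $n$ and $p$. When $p\ll n$ we expect that $K^4/p$ can be lowered to $1/p+K^4/n$, but we have not proved this. Rates for Hoeffding's improved Spearman matrix, also studied by \cite{CW}, and rates under dependent features are not treated here.

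\section{Proof}
\subsection{Proof sketch}
We state three lemmas and deduce Theorem \ref{thm:main} from them. The lemmas are proved in the next three subsections.

For $e=(j,a,b)$ with $1\le j\le p$ and $1\le a\ne b\le n$, let $\tau_e$ exchange the entries $(j,a)$ and $(j,b)$ of $\bS$. This preserves the law of $\bS$. For a function $F$ of $\bS$ put $D_eF=F\circ\tau_e-F$. We write $\int\cdot\,de=n^{-1}\sum_e$, a measure of total mass $pN$.

Write $e\sim e'$ if the two exchanges share an entry. The set $\{e':e'\sim e\}$ has mass at most $4$, and $\tau_e,\tau_{e'}$ commute if $e\not\sim e'$. The symmetric kernel
\[
D^2F(e,e')=D_eD_{e'}F\cdot I(e\not\sim e')
\]
acts on $L^2(de)$, with operator norm $\|D^2F\|$. Define the seminorms
\[
\alpha(F)=\max_e\Big(\|D_eF\|_4+\Big\|\Big(\int|D^2F(e,e')|^2de'\Big)^{1/2}\Big\|_4\Big),\qquad h(F)=\big\|\,\|D^2F\|\,\big\|_4 .
\]

\begin{lem}\label{lem:stein}
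Let $F$ be real, $W=F-\E F$, $v=\var F>0$, and $B=\sqrt{pN}\,\alpha(F)(\alpha(F)+h(F))$. With an absolute constant $C$,
\[
d_K(W/\sqrt v,Z)\le CB/v .
\]
Moreover, there is a random variable $\Gamma$ with $\|\Gamma-v\|_2\le CB$ such that, for all $\varphi\in C^3(\mR)$,
\begin{equation}\label{eq:smooth}
|\E W\varphi(W)-\E\Gamma\varphi'(W)|\le CB^2\sup|\varphi'''| .
\end{equation}
\end{lem}

Since $\sigma(f)\le C\|f\|$, Theorem \ref{thm:main} is trivial unless $m$ is large and $K^4\le m$. We assume both from now on. Put $\kappa=(pN)^{-1/4}$, so that
\begin{equation}\label{eq:scales}
1/m\le c\kappa^2\le2/m,\qquad\kappa^4M=1/m,\qquad K\kappa\le m^{-1/4}.
\end{equation}
For fixed $L\ge1$, the spectral parameters range over
\[
\mathcal D_L=\{z:|z|\le L,\ |\Im z|\ge m^{-\eps_0}/L\},
\]
where $\eps_0>0$ is a small absolute constant chosen in Section \ref{sec:diff}. Let $\eta$ be the minimum of $1$ and of $|\Im z|$ over the parameters involved. In Section 6, $x\lesssim x'$ and $x=O(x')$ mean $|x|\le C_L\eta^{-C}x'$, with an absolute exponent $C$ that does not depend on $\eps_0$. We write $O_2$ for such a bound in $L^2$. For example, $c\lesssim|z+c|\lesssim c$. By Cauchy's formula on circles of radius $\eta/2$, a bound of this form for a holomorphic function on $\mathcal D_{2L}$ passes to its derivative and its divided differences on $\mathcal D_L$.

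Define, with the principal logarithm,
\[
\ell(z)=\sum_{i=1}^m\log(\xi_i-z),\qquad g(z)=-\ell'(z),\qquad \Q(z)=\big(y^{-1/2}\bS^\top\bS-c-z\big)^{-1}\ \text{on }V.
\]
Let $\Q_j$ be $\Q$ with $\s_j$ replaced by zero. Operators on $V$ are viewed as $n\times n$ matrices that annihilate constant vectors.

\begin{lem}\label{lem:diff}
We have $\alpha(g)\lesssim K^2\kappa^2$ and $h(g)\lesssim K^2/m$. For all $j$ and $a$,
\begin{equation}\label{eq:diag}
\|(\Q_j)_{aa}-\E(\Q_j)_{aa}\|_4^2\lesssim K^2/n .
\end{equation}
\end{lem}

\begin{lem}\label{lem:moments}
We have $\|g-g_0\|_4\lesssim1$ and
\begin{align*}
\E g(z)&=g_0(z)+\sum_{k\ge1}\phi_{2k}(z)-2\phi_2(z)+O(K^4/m),\\
\cov(g(z),g(z_1))&=2\sum_{k\ge2}k\phi_k(z)\phi_k(z_1)+O(K^4/m).
\end{align*}
Here and below, covariances are taken without complex conjugation.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $f$ be supported in $[-L+1,L-1]$, with $\|f\|_{C^r}\le1$. Put
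\[
F=\frac1\pi\int_{\mathcal D_L}\bar\partial\tilde f(z)g(z)\,d^2z,
\]
which is real by symmetry. The functions $g$, $g_0$ and the series in Lemma \ref{lem:moments} are $O(m)$ for all non-real parameters of modulus at most $L$. Choose $r$ so large that the factor $|\Im z|^{r-1}$ in \eqref{eq:HS} absorbs all powers of $1/\eta$, and that the omitted strip contributes at most $Cm^{-3}$ to each integral. Lemmas \ref{lem:diff} and \ref{lem:moments} then give
\begin{equation}\label{eq:F}
\begin{gathered}
\Big|\sum_if(\xi_i)-F\Big|\le Cm^{-3},\quad\alpha(F)\le CK^2\kappa^2,\quad h(F)\le CK^2/m,\quad\|F-\E F\|_4\le C,\\
\Big|\E F-\int f\,d\nu-\mu(f)\Big|+|\var F-\sigma^2(f)|\le CK^4/m .
\end{gathered}
\end{equation}
Hence $B\le CK^4/m$ in Lemma \ref{lem:stein}. We may assume $\var F\ge\sigma^2(f)/2$, since otherwise the claimed bound exceeds $1$. The errors in the value, mean and variance of $F$ change the Kolmogorov distance by at most $CK^4/(m\sigma^2(f))$. This proves the bound for compactly supported $f$.

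For general $f$ we exclude outliers as in \cite{HT}. Take a smooth $f_0$ with $0\le f_0\le1$, equal to $1$ on $[-2,2]$ and supported in $[-2-\delta/2,2+\delta/2]$. Then $\mu(f_0)=0$ and $\int f_0\,d\nu=m$, so \eqref{eq:F} gives
\[
P\big(\max_i|\xi_i|>2+\delta/2\big)\le\E\sum_i(1-f_0(\xi_i))\le C_\delta K^4/m .
\]
We may therefore multiply $f$ by a smooth cutoff that equals $1$ on $[-2-\delta/2,2+\delta/2]$ and is supported in $(-2-\delta,2+\delta)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:stein}}
Step 1 is a permutation version of the random subset interpolation of \cite{Ch08}. The use of the operator norm in Step 2 follows \cite{Ch09}. Step 3 combines the monotonicity argument of \cite{SZ} with a divergence estimate of the kind used for Rademacher functionals by \cite{ERTZ}. Write $\alpha=\alpha(F)$ and $h=h(F)$.

\textbf{Step 1. A covariance identity.}
Let $\Lambda$ be a set of positions $(j,a)$, with rows $\Lambda_j$. Let $\pi$ permute each $\Lambda_j$ uniformly and independently, and fix all other positions. Put $F^\pi(\bS)=F(\pi\bS)$, and let $E_\Lambda F$ be its average over $\pi$. For $a\notin\Lambda_j$, the coset decomposition of the symmetric group of $\Lambda_j\cup\{a\}$ gives
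\[
E_{\Lambda\cup\{(j,a)\}}F-E_\Lambda F=\frac1{|\Lambda_j|+1}\sum_{b\in\Lambda_j}D_{(j,a,b)}E_\Lambda F .
\]
Now let $\Lambda$ contain each position independently with probability $t$. Let $\hE_t$ denote expectation over $(\Lambda,\pi)$, which is independent of $\bS$. The polynomial $t\mapsto\hE_tF^\pi$ equals $F$ at $0$ and $\E F$ at $1$. Integrating its derivative, we obtain
\[
\E F-F=\int R_e\,de,\qquad R_e=\int_0^1\hE_t[w_eD_eF^\pi]\,dt,\qquad w_e=\frac{n\,I(a\notin\Lambda_j,\ b\in\Lambda_j)}{(1-t)(|\Lambda_j|+1)} .
\]
If $H$ is binomial with parameters $n-2$ and $t$, then $\E(H+1)^{-1}\le1/(Nt)$ and $\E[(H+1)(H+2)]^{-1}\le1/(nNt^2)$. Hence
\begin{equation}\label{eq:w}
\hE_tw_e\le2,\qquad\hE_tw_e^2\le\frac2{t(1-t)} .
\end{equation}
Conjugation by $\pi$ defines a bijection $e\mapsto\pi e$ that preserves $\sim$ and $w_e$, and $D_eF^\pi=(D_{\pi e}F)^\pi$. Thus $\alpha(F^\pi)=\alpha$, $h(F^\pi)=h$ and $\|R_e\|_4\le2\alpha$. Since $R_e\circ\tau_e=-R_e$, every function $\Psi$ of $\bS$ satisfies
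\begin{equation}\label{eq:cov}
\E W\Psi=\frac12\int\E[R_eD_e\Psi]\,de .
\end{equation}
Set $\Gamma=\frac12\int R_eD_eF\,de$, so that $\E\Gamma=v$. By the trapezoid rule, $D_e\varphi(W)$ differs from $\frac12(\varphi'(W)+\varphi'(W\circ\tau_e))D_eF$ by at most $|D_eF|^3\sup|\varphi'''|$. As $R_eD_eF$ is invariant under $\tau_e$, \eqref{eq:smooth} follows from \eqref{eq:cov}.

\textbf{Step 2. The variance of $\Gamma$.}
Let $\Gamma_{\Lambda,\pi}=\int w_eD_eF\,D_eF^\pi de$. We claim that
\begin{equation}\label{eq:varG}
\hE_t\int\E(D_{e'}\Gamma_{\Lambda,\pi})^2de'\le\frac{CB^2}{t(1-t)} .
\end{equation}
For $e\not\sim e'$,
\[
D_{e'}(D_eF\,D_eF^\pi)=D^2F(e,e')D_eF^\pi+D^2F^\pi(e,e')D_eF+D^2F(e,e')D^2F^\pi(e,e').
\]
The first term contributes to \eqref{eq:varG} at most a constant times
\[
\hE_t\E\Big[\|D^2F\|^2\int w_e^2(D_eF^\pi)^2de\Big]\le h^2\alpha^2\int\hE_tw_e^2\,de,
\]
and the second is handled in the same way. Bound the third by $\frac12(D^2F)^2+\frac12(D^2F^\pi)^2$. The two halves contribute equally, by the substitution $(\bS,e,e')\mapsto(\pi\bS,\pi e,\pi e')$. For the first half, the Cauchy--Schwarz inequality gives
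\[
\hE_t\E\Big(\int w_eD^2F(e,e')^2de\Big)^2\le\max_e\hE_tw_e^2\cdot\E\Big(\int D^2F(e,e')^2de\Big)^2\le\frac{2\alpha^4}{t(1-t)} .
\]
Finally, $\|D_{e'}(D_eF\,D_eF^\pi)\|_2\le2\alpha^2$, so the pairs $e\sim e'$ contribute at most $C\alpha^4\int\hE_tw_e^2\,de$. With \eqref{eq:w} this proves \eqref{eq:varG}. Since $(t(1-t))^{-1/2}$ is integrable, Lemma \ref{lem:poincare} and Minkowski's inequality give $\|\Gamma-v\|_2\le CB$.

\textbf{Step 3. The Kolmogorov distance.}
By scaling, assume $v=1$. Let $\varphi$ be the bounded solution of
\[
\varphi'(x)=x\varphi(x)+I(x\le x_0)-P(Z\le x_0).
\]
The function $x\varphi(x)$ is nondecreasing and bounded by $1$ in modulus \citep[Lemma 2.3]{CGS}. So $\varphi'=\psi_1-\psi_2$ with $\psi_i$ nondecreasing and $|\psi_i|\le1$. For such a function and any real $d$,
\[
0\le\int_0^d(\psi_i(x+u)-\psi_i(x))\,du\le d\,(\psi_i(x+d)-\psi_i(x)).
\]
Put $Y_e=|R_e|D_eF$, which changes sign under $\tau_e$. By \eqref{eq:cov},
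\[
|\E W\varphi(W)-\E\Gamma\varphi'(W)|\le\frac12\sum_i\int\E[Y_eD_e\psi_i(W)]\,de=-\sum_i\E\Big[\psi_i(W)\int Y_e\,de\Big].
\]
Therefore $d_K(W,Z)\le2\|\Gamma-1\|_2+2\|\int Y_e\,de\|_2$.

We have $\|Y_e\|_2\le2\alpha^2$. For $e\not\sim e'$ the two sign changes give $\E Y_eY_{e'}=\frac14\E[D_{e'}Y_e\,D_eY_{e'}]$. Hence
\[
\E\Big(\int Y_e\,de\Big)^2\le16pN\alpha^4+\iint_{e\not\sim e'}\E(D_{e'}Y_e)^2de'de .
\]
Here $|D_{e'}Y_e|\le|D_{e'}R_e||D_eF|+|R_e\circ\tau_{e'}||D^2F(e,e')|$. The last product has the same law as $|R_e||D^2F(e,e')|$. By Minkowski's inequality and \eqref{eq:w}, $(\int_{e'\not\sim e}(D_{e'}R_e)^2de')^{1/2}$ has $L^4$ norm at most $2\alpha$. So the double integral is at most $CpN\alpha^4\le CB^2$. \qed

\subsection{Proof of Lemma \ref{lem:diff}}\label{sec:diff}
By Cauchy's formula it suffices to bound $\alpha(\ell)$ and $h(\ell)$, and to prove \eqref{eq:diag}. The argument also applies when one row of $\bS$ is zero, so we prove \eqref{eq:diag} for $\Q$.

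\textbf{Step 1. Linearization.}
Let $\zeta_a=1+(n/p)\sum_js_{ja}^2$ and $\zeta_e=\zeta_a+\zeta_b$. The variable $\zeta_a-1$ is an average of $p$ independent variables in $[0,K^2]$ with means at most $1$. Hence $\E\zeta_a^2\le5$, and Chernoff's bound gives $P(\zeta_a>9)\le2^{-8p/K^2}\le2^{-8\sqrt p}$. We separate two cases.
\begin{itemize}
\item \emph{Case I: $N\le p^{10}$.} The variables whose moments we estimate are bounded by a fixed power of $p$. The event $\max_a\zeta_a>9$ is therefore negligible, and we prove the pathwise bounds on its complement.
\item \emph{Case II: $N>p^{10}$.} Here $m=p$ and $c\ge m^4$. We discard no event and use $\zeta_a\le2K^2$.
\end{itemize}
In both cases $\zeta_e\lesssim c$.

If $p\le N$, let $\Y=y^{-1/4}\bS:V\to\mR^p$ and $(\bu_e,\bv_e)=(\e_j,\e_a-\e_b)$, where $\e_j,\e_a,\e_b$ are coordinate vectors. If $p>N$, let $\Y=y^{-1/4}\bS^\top:\mR^p\to V$ and $(\bu_e,\bv_e)=(\e_a-\e_b,\e_j)$. In either case $\Y\Y^\top-c$ has the eigenvalues $\xi_i$, and $|\Y\bv_e|^2\lesssim\zeta_e/c$. The exchange $\tau_e$ adds $\kappa d_e\bu_e\bv_e^\top$ to $\Y$, where
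\[
d_e=\sqrt N(s_{jb}-s_{ja}),\qquad|d_e|\le2K .
\]
With $\R=(\Y\Y^\top-c-z)^{-1}$, define
\[
\G=\begin{pmatrix}-(z+c)\bI&\Y\\\Y^\top&-\bI\end{pmatrix}^{-1}=\begin{pmatrix}\R&\R\Y\\\Y^\top\R&\Y^\top\R\Y-\bI\end{pmatrix},\qquad\bO=\begin{pmatrix}\bI&0\\0&\sqrt c\,\bI\end{pmatrix}.
\]
We place $\bu_e$ in the first block and $\bv_e$ in the second. Put $\U_e=(\bu_e,\bv_e)$ and $\G_{ee'}=\U_e^\top\G\U_{e'}$, a $2\times2$ matrix. The spectral theorem gives $\|\R\|\lesssim1$, $\|\R\Y\|^2\lesssim c$ and $\|\Y^\top\R\Y\|\lesssim c$. Together with the bound on $|\Y\bv_e|$, this yields
\begin{equation}\label{eq:G}
\|\bO^{-1}\G\bO^{-1}\|+|\bO^{-1}\G\bu_e|+\|\G_{ee'}\|\lesssim1,\qquad|\bO^{-1}\G\bv_e|^2\lesssim\zeta_e/c .
\end{equation}
In particular $|\G\bv_e|^2\lesssim\zeta_e$.

Let $\J_e=\kappa d_e\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and set
\[
\bC_e=(\bI+\J_e\G_{ee})^{-1}\J_e,\qquad\A_{ee'}=\bC_e\G_{ee'}\bC_{e'}\G_{e'e}.
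\]
Since $K\kappa\le m^{-1/4}$, we can fix $\eps_0$ so small that $\|\J_e\G_{ee}\|\le1/2$ and $\|\A_{ee'}\|\le1/2$ for large $m$. Then $\bC_e=\J_e+O(\kappa^2d_e^2)$. The Woodbury and Sylvester identities give
\begin{gather}
D_e\G=-\G\U_e\bC_e\U_e^\top\G,\qquad D_e\ell=\tr\log(\bI+\J_e\G_{ee}),\label{eq:first}\\
D_eD_{e'}\ell=\tr\log(\bI-\A_{ee'})\qquad(e\not\sim e').\label{eq:second}
\end{gather}
For \eqref{eq:second}, note that $\tau_{e'}$ leaves $\J_e$ unchanged and replaces $\G_{ee}$ by $\G_{ee}-\G_{ee'}\bC_{e'}\G_{e'e}$. The branches of the logarithms agree by continuity, as one sees by scaling $d_e$ and $d_{e'}$ down to zero.

\textbf{Step 2. A Bessel inequality.}
We have $n^{-1}\sum_{a,b}d_e^2\le2N$ for each $j$, and $\sum_jd_e^2\le2p\zeta_e$ for each $(a,b)$. Expanding in coordinates, we find for any matrix $\Z$ and vector $\w$ that
\begin{equation}\label{eq:frame}
\begin{aligned}
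\int|\bu_e^\top\Z\bv_e|^2de&\lesssim\|\Z\|_F^2,&\int|\bv_e^\top\w|^2de&\lesssim m|\w|^2,\\
\int d_e^2|\bu_e^\top\Z\bu_e|^2de&\lesssim M\|\Z\|_F^2,&\int d_e^2|\bu_e^\top\w|^2de&\lesssim M|\w|^2,\\
\int d_e^2|\bv_e^\top\Z\bv_e|^2de&\lesssim m\|\Z\|_F^2,\quad&\int d_e^2|\bv_e^\top\w|^2de&\lesssim m|\w|^2,
\end{aligned}
\end{equation}
where the last line is asserted only in Case I. Accordingly, write
\[
\U_e\bC_e\U_e^\top=\B_e+\gamma_e\bv_e\bv_e^\top,
\]
with $\gamma_e=0$ in Case I and $\gamma_e=(\bC_e)_{22}=O(K^2\kappa^2)$ in Case II. In $\bO\B_e\bO$, the coefficients of $\bu_e\bv_e^\top$ and $\bv_e\bu_e^\top$ are $O(K\kappa\sqrt c)$. The coefficient of $\bu_e\bu_e^\top$ is $O(K\kappa^2|d_e|)$. The coefficient of $\bv_e\bv_e^\top$ is $O(Kc\kappa^2|d_e|)$ in Case I and zero in Case II. By \eqref{eq:frame} and \eqref{eq:scales},
\begin{equation}\label{eq:bessel}
\int|\tr(\bO\B_e\bO\Z)|^2de\lesssim K^2(c\kappa^2+\kappa^4M+c^2\kappa^4m)\|\Z\|_F^2\lesssim\frac{K^2}m\|\Z\|_F^2 .
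\end{equation}

\textbf{Step 3. First differences.}
Let $\w,\w'$ be fixed vectors with $\max_e|\w^\top\G\bv_e|\lesssim1$. By \eqref{eq:first}, \eqref{eq:frame} and \eqref{eq:bessel},
\begin{equation}\label{eq:entry}
\int|D_e(\w^\top\G\w')|^2de\lesssim\frac{K^2}m|\bO^{-1}\G\w|^2|\bO^{-1}\G\w'|^2+I(\text{Case II})K^4\kappa^4m|\G\w'|^2 .
\end{equation}
For $(\w,\w')=(\bu_{e'},\bv_{e'})$ the right side is $O(K^2\kappa^2\zeta_{e'})$. Also $\E\,\bu_{e'}^\top\G\bv_{e'}=0$, because exchanging the two columns of $e'$ in every row changes the sign of this entry. Lemma \ref{lem:poincare} gives $\|\bu_{e'}^\top\G\bv_{e'}\|_4\lesssim K\kappa$. Since $D_e\ell=2\kappa d_e\bu_e^\top\G\bv_e+O(K^2\kappa^2)$, we conclude that $\|D_e\ell\|_4\lesssim K^2\kappa^2$.

Next take $\w=\w'=\bP\e_a$. If $p>N$, this vector obeys the same bounds as $\bu_e$, and $\w^\top\G\w=\Q_{aa}$. If $p\le N$, it obeys the same bounds as $\bv_e$, and $\w^\top\G\w=(z+c)\Q_{aa}$. In both cases the right side of \eqref{eq:entry} is $O(K^2/m)$. We have $m=N$ in the first case and $mc^2\ge N$ in the second, so Lemma \ref{lem:poincare} proves \eqref{eq:diag}.

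\textbf{Step 4. Second differences.}
For $e\not\sim e'$, write $-D_eD_{e'}\ell=k_1+k_2+k_3$, where
\[
k_1=\tr(\B_e\G\B_{e'}\G),\qquad k_2=\tr\A_{ee'}-k_1,\qquad k_3=O(\|\A_{ee'}\|^2).
\]
All three kernels are symmetric. We show that each has operator norm $O(K^2/m)$ and satisfies $\int|k_i|^2de\lesssim K^4\kappa^4\zeta_{e'}$. Since $\E\zeta_{e'}^2\le20$, this completes the proof.

Define $k_1$ first on all pairs. It is the composition of three maps: $\psi\mapsto\int\psi(e')\bO\B_{e'}\bO\,de'$, multiplication on both sides by $\bO^{-1}\G\bO^{-1}$, and $\Z\mapsto\tr(\bO\B_e\bO\Z)$. By \eqref{eq:bessel}, its dual form and \eqref{eq:G}, the operator norm is $O(K^2/m)$. Removing the pairs $e\sim e'$ costs $O(K^2\kappa^2)$ by Schur's test, as $|k_1|\lesssim K^2\kappa^2$. Moreover, \eqref{eq:G} gives $\|\bO^{-1}\G\B_{e'}\G\bO^{-1}\|_F^2\lesssim K^2\kappa^2\zeta_{e'}/c$. Hence \eqref{eq:bessel} yields
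\[
\int|k_1|^2de\lesssim\frac{K^4\kappa^2\zeta_{e'}}{mc}\lesssim K^4\kappa^4\zeta_{e'} .
\]

The kernel $k_2$ vanishes in Case I. In Case II each of its terms contains $\gamma_e$ or $\gamma_{e'}$. Using $|\bu_e^\top\G\bv_{e'}|\lesssim K/\sqrt c$ and $\kappa\lesssim1/\sqrt c$, we get
\[
|k_2|\lesssim\frac{K^6\kappa^4}c+\frac{K^4\kappa^3}{\sqrt c}|\bv_e^\top\G\bv_{e'}|,\qquad\int|k_2|^2de\lesssim\frac{K^{12}\kappa^4}{c^2}\le\frac{\kappa^4}{m^2}.
\]
Thus even its Hilbert--Schmidt norm is $O(1/m)$.

Finally, $|k_3|\lesssim K^2\kappa^4d_e^2\|\G_{ee'}\|^2\lesssim K^4\kappa^4$. Each column of $\G\U_{e'}$ has first block of norm $O(1)$ and second block of norm $O(\sqrt c)$. By \eqref{eq:frame}, $\int d_e^2\|\G_{ee'}\|^2de$ is $O(M+mc)$ in Case I and $O(M+K^2mc)$ in Case II. Both are $O(M)$, so $\int|k_3|de\lesssim K^2/m$. Schur's test bounds the operator norm, and $\int|k_3|^2de\lesssim K^4\kappa^4$. \qed

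\subsection{Proof of Lemma \ref{lem:moments}}
We remove one feature at a time, as in \cite{BS} and \cite{CW}, and keep track of third moments. Let $\E_j$ and $\cov_j$ integrate over $\s_j$ only, and let primes denote derivatives in $z$. Put
\begin{gather*}
q_j=y^{-1/2}\s_j^\top\Q_j\s_j,\qquad\bar q_j=\E_jq_j=\kappa^2\tr\Q_j,\qquad\eps_j=q_j-\bar q_j,\\
\beta_j=\frac1{1+q_j},\qquad\bar\beta_j=\frac1{1+\bar q_j},\qquad\omega=\sqrt{M/p},\qquad\er=\frac{K^4}{mp}.
\end{gather*}
Note that $\omega^2\kappa^4=1/(mp)$ and $\er\le1/p$.

\textbf{Step 1. Preliminary bounds.}
We have $\|\Q_j\|\lesssim1$ and $\|\Q_j\|_F^2\lesssim m$. Indeed, if $p\le N$, all but $p$ eigenvalues of $\Q_j$ equal $-1/(z+c)$, and $N/c^2\le p$.

Next, $|1+q|^{-1}\lesssim\omega$ for every $q$ on the segment from $q_j$ to $\bar q_j$. To see this, let $\Im z>0$. The matrix $(z+c)\Q_j$ has nonnegative imaginary part, so $\Im[(z+c)(1+q)]\ge\eta$ and $|1+q|^{-1}\lesssim c$. If $p\le N$, then $c\le2\omega$. If $p>N$, then either $\sqrt y\ge2/\eta$ and $|q|\le1/2$, or $c\lesssim1$.

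For a holomorphic function $q$ define
\[
\Psi[q]=2\kappa^2\frac{q(z)-q(z_1)}{z-z_1}-\frac2Nq(z)q(z_1).
\]
In the notation of Lemma \ref{lem:quad}, $\eps_j=\kappa^2\eps(\Q_j)$, $\eps_j'=\kappa^2\eps(\Q_j^2)$, and
\[
\Psi[\bar q_j]=2\kappa^4\tr\Q_j^\circ(z)\Q_j^\circ(z_1)=O(\kappa^4m).
\]
The mean of $(\Q_j)_{aa}$ does not depend on $a$, so \eqref{eq:diag} gives $\sum_a|(\Q_j^\circ)_{aa}|^2=O_2(K^2)$. Lemma \ref{lem:quad} now yields
\begin{gather}
\omega^2\E_j\eps_j(z)\eps_j(z_1)=\omega^2\Psi[\bar q_j]+O_2(\er)=O_2(1/p),\label{eq:m2}\\
\omega^3|\E_j\eps_j(z)\eps_j(z_1)\eps_j(z_2)|\lesssim\er,\qquad\omega^4\E_j(|\eps_j|^4+|\eps_j'|^4)\lesssim K^4/p^2\le\er .\label{eq:m34}
\end{gather}

By the determinant formula for a rank one update, $\ell-\log(1+q_j)$ does not depend on $\s_j$. The logarithm is principal, since $\Im q_j$ keeps the sign of $\Im z$ when $\s_j$ is scaled down to zero. Also $|\log(1+q_j)-\log(1+\bar q_j)|\lesssim\omega|\eps_j|$. The Burkholder--Rosenthal inequality, applied to the martingale that reveals the rows in turn, gives
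\[
\E|\ell-\E\ell|^4\lesssim\Big(\sum_j\big\|\omega^2\E_j|\eps_j|^2\big\|_2\Big)^2+\sum_j\omega^4\E|\eps_j|^4\lesssim1 .
\]
Hence $\|g-\E g\|_4\lesssim1$ as well.

\textbf{Step 2. An exact quadratic equation.}
Set $\theta_n=\kappa^2(m+(z+c)g)$ and $\bar q=\kappa^2\tr\Q$. By the Sherman--Morrison formula,
\[
\theta_n=\kappa^2\sum_i\frac{\xi_i+c}{\xi_i-z}=\kappa^2\sum_jq_j\beta_j=y^{-1/2}+(z+c)\bar q,\qquad\bar q_j-\bar q=\kappa^2\beta_jq_j' .
\]
Also $|\beta_jq_j'|\le|q_j'|/|\Im q_j|\le1/\eta$. Let
\[
U_j=(q_j-\bar q)\beta_j=\beta_j\eps_j+\kappa^2\beta_j^2q_j' .
\]
Since $\kappa^2\sum_j\beta_j=\sqrt y-\theta_n$, we have $\theta_n=\bar q(\sqrt y-\theta_n)+\kappa^2\sum_jU_j$. Multiplication by $z+c$ gives
\begin{equation}\label{eq:loop}
\theta_n^2+z\theta_n+1=(z+c)\kappa^2\sum_jU_j .
\end{equation}

\textbf{Step 3. Expansion of $U_j$.}
Consider first
\[
V_j=\kappa^2(\beta_j^2q_j'-\bar\beta_j^2\bar q_j')=\kappa^2\bar q_j'(\beta_j^2-\bar\beta_j^2)+\kappa^2\beta_j^2\eps_j' .
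\]
We have $\omega^2\kappa^2|\bar q_j'|\lesssim1/p$ and $\omega\kappa^2=(mp)^{-1/2}$. By \eqref{eq:m34}, $\omega^2\E_j(|\eps_j|^2+|\eps_j'|^2)\lesssim K^2/p$. Hence $\E_j|V_j|^2\lesssim K^2/(p^2m)$. The terms of $V_j$ that are linear in $\eps_j$ or $\eps_j'$ have mean zero, so $|\E_jV_j|\lesssim(mp)^{-1/2}K^2/p\le\er$.

Taylor's formula gives, for $k=1,2,3$,
\[
\beta_j\eps_j=-\sum_{i=1}^k(-\bar\beta_j\eps_j)^i+O(|\omega\eps_j|^{k+1}),\qquad
\log\frac{1+q_j}{1+\bar q_j}=-\sum_{i=1}^k\frac{(-\bar\beta_j\eps_j)^i}i+O(|\omega\eps_j|^{k+1}).
\]
By \eqref{eq:m34}, all cubic terms and all fourth order remainders have $\E_j$-expectation $O(\er)$. By the Cauchy--Schwarz inequality, $\cov_j(V_j,\ell(z_1))=O(\er)$. Thus
\begin{equation}\label{eq:U}
\begin{aligned}
\E_jU_j&=-\bar\beta_j^2\E_j\eps_j^2+\kappa^2\bar\beta_j^2\bar q_j'+O(\er),\\
\cov_j(U_j(z),\ell(z_1))&=\bar\beta_j(z)\bar\beta_j(z_1)\E_j\eps_j(z)\eps_j(z_1)+O(\er).
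\end{aligned}
\end{equation}
In particular $\E U_j=O(1/p)$.

\textbf{Step 4. Solving the equation.}
By Step 1, $\|\theta_n-\E\theta_n\|_4\lesssim1/m$. Taking expectations in \eqref{eq:loop} gives $(\E\theta_n-\theta)(\E\theta_n-1/\theta)=O(1/m)$. For $\Im z>0$ we have $\Im\theta_n\ge0$ and $\Im(1/\theta)\le-\eta$, and the lower half plane follows by conjugation. So $\|\theta_n-\theta\|_4\lesssim1/m$. Since $\theta_n-\theta=(z+c)\kappa^2(g-g_0)$, this proves $\|g-g_0\|_4\lesssim1$, and \eqref{eq:loop} becomes
\begin{equation}\label{eq:lin}
-\frac\theta{\theta'}(g-g_0)=\sum_jU_j+O_2(1/m).
\end{equation}

Let $q_0=(\theta-y^{-1/2})/(z+c)$ and $\beta_0=1/(1+q_0)=1-\theta/\sqrt y$. Then $|\beta_0|\le2\omega$ and $\bar q-q_0=\kappa^2(g-g_0)$. Consequently
\[
\|\bar q_j-q_0\|_4\lesssim\kappa^2,\qquad\|\bar\beta_j-\beta_0\|_4\lesssim\omega^2\kappa^2\le\omega/m,\qquad\Psi[\bar q_j]-\Psi[q_0]=O_2(\kappa^4).
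\]
The last bound uses Cauchy's formula and $|\bar q_j|\lesssim\kappa^2N$. Insert \eqref{eq:m2} in \eqref{eq:U}, replace $\bar\beta_j$ by $\beta_0$, and then replace $\bar q_j$ by $q_0$. Each replacement costs $O_2(1/(mp))$. Direct calculation gives
\[
\beta_0(z)\beta_0(z_1)\Psi[q_0]=\frac2p\Big(\frac{\theta-\theta_1}{z-z_1}-\theta\theta_1\Big),\qquad\kappa^2\beta_0^2q_0'=\frac{\theta'}p .
\]
By \eqref{eq:theta}, we arrive at
\[
\E_jU_j=\frac{2\theta^2-\theta'}p+O_2(\er),\qquad\cov_j(U_j(z),\ell(z_1))=\frac2p\sum_{k\ge2}(\theta\theta_1)^k+O_2(\er).
\]
The first formula and \eqref{eq:lin} give $\E g-g_0=\theta\theta'/(1-\theta^2)-2\theta\theta'+O(K^4/m)$, which is the stated mean. The first formula and Step 1 also show $\cov(\E_jU_j,\E_j\ell(z_1))=O(\er)$. Taking the covariance of \eqref{eq:lin} with $\ell(z_1)$, we therefore get
\[
\cov(g(z),\ell(z_1))=-2\sum_{k\ge2}\theta^{k-1}\theta'\theta_1^k+O(K^4/m).
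\]
Applying $-\partial/\partial z_1$ completes the proof. \qed

\appendix
\section{Auxiliary lemmas}
\begin{lem}\label{lem:poincare}
For a function $F$ of $\bS$, put $H=\int|D_eF|^2de$. Then $\|F-\E F\|_2^2\le\E H/4$ and $\|F-\E F\|_4^2\le C\|H\|_2$.
\end{lem}
\begin{proof}
On the symmetric group of degree $n$, the smallest nonzero eigenvalue of $\sum_{a<b}(1-\tau_{ab})$ is $n$ \citep{DS}. This is the first inequality for one row, and the Efron--Stein inequality extends it to $p$ rows. Apply it to $W^2$, where $W=|F-\E F|$. By symmetry under $\tau_e$,
\[
\var(W^2)\le\frac12\int\E\big[(D_eW^2)^2I(D_eW<0)\big]de\le2\E W^2H\le2\|W\|_4^2\|H\|_2 .
\]
Together with $\E W^2\le\|H\|_2$, this gives the second inequality.
\end{proof}

The next lemma extends the covariance formula in Lemma A.1 of \cite{CW} to general scores and higher moments. For a complex symmetric operator $\A$ on $V$, put $\A^\circ=\A-N^{-1}(\tr\A)\bP$ and $\eps(\A)=N\s_j^\top\A^\circ\s_j$. Note that $\A^\circ_{aa}=\A_{aa}-n^{-1}\tr\A$. Since $\E\s_j\s_j^\top=\bP/N$, we have $\E\eps(\A)=0$.

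\begin{lem}\label{lem:quad}
Let $n\ge16$ and $K^2\le m$. If $\|\A_i\|\le1$ and $\|\A_i\|_F^2\le m$, then
\begin{gather*}
|\E\eps(\A_1)\eps(\A_2)-2\tr\A_1^\circ\A_2^\circ|\le CK^2\Big(1+\sum_a|(\A_1^\circ)_{aa}(\A_2^\circ)_{aa}|\Big),\\
|\E\eps(\A_1)\eps(\A_2)\eps(\A_3)|\le CK^4m,\qquad\E|\eps(\A_1)|^4\le CK^4m^2 .
\end{gather*}
\end{lem}
\begin{proof}
Let $x_a=\sqrt n\,s_{ja}$ and $k\le4$. The moment $\E x_{a_1}\cdots x_{a_{2k}}$ depends only on the partition $\pi$ of $\{1,\dots,2k\}$ given by equal indices. Call it $\mu_\pi$. Since $n^{-1}\sum_a|x_a|^l\le K^{(l-2)_+}$, we have $|\mu_\pi|\le C\prod_{b\in\pi}K^{(|b|-2)_+}$. By M\"obius inversion, the moment equals
\[
\sum_\pi c_\pi I(\text{the indices are constant on each block of }\pi).
\]
Here $c_\pi$ is a linear combination of the $\mu_{\pi'}$ with $\pi'$ refining $\pi$, so it obeys the same bound as $\mu_\pi$.

Sum this expression against the entries of $\A_1^\circ,\dots,\A_k^\circ$. A partition with a singleton contributes zero, because the matrices have zero row sums. So does a partition in which the two indices of one matrix form a block, because the traces vanish. In every other partition each block meets at least two matrices. Repeated use of the Cauchy--Schwarz inequality then bounds the sum by $\prod_i\|\A_i^\circ\|_F$.

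For $k=4$, a partition with two or more blocks therefore contributes at most $CK^4m^2$. The single block contributes at most $CK^6m\le CK^4m^2$. Taking the matrices $\A_1,\A_1,\overline\A_1,\overline\A_1$ proves the last bound.

For $k=3$, we have $|c_\pi|\le CK^4$. Writing $\A,\B,\bC$ for the $\A_i^\circ$ in some order, the surviving sums are
\[
\tr\A\B\bC,\quad\sum_a\A_{aa}(\B\bC)_{aa},\quad\sum_{a,b}\A_{ab}\B_{ab}\bC_{ab},\quad\sum_{a,b}\B_{aa}\A_{ab}\bC_{bb},\quad\sum_a\A_{aa}\B_{aa}\bC_{aa}.
\]
Each is at most $\|\A\|\|\B\|_F\|\bC\|_F\le2m$ in modulus.

For $k=2$, the single block gives the diagonal sum, with a coefficient of modulus at most $CK^2$. Two pairings remain. Each gives $\tr\A_1^\circ\A_2^\circ$ with coefficient $\mu_{22}-2\mu_{211}+\mu_{1111}$, where the subscripts are block sizes. From $\sum_ax_a=0$ and $\sum_ax_a^2=n$,
\[
\mu_{22}=\frac{n-\mu_4}{n-1},\quad\mu_{31}=-\frac{\mu_4}{n-1},\quad\mu_{211}=-\frac{\mu_{22}+\mu_{31}}{n-2},\quad\mu_{1111}=-\frac{3\mu_{211}}{n-3}.
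\]
So this coefficient, multiplied by $N^2/n^2$, is within $CK^2/n$ of $1$. As $|\tr\A_1^\circ\A_2^\circ|\le m\le n$, the first bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spearman}]
Given the order statistics of each feature, the $\s_j$ are independent and uniformly rearranged. If a feature has tie groups of sizes $t_1,t_2,\dots$, its centered midranks have sum of squares $(n^3-\sum_it_i^3)/12$ and modulus at most $(n-1)/2$. Without ties we may take $K^2=3$, which proves (i).

In (ii), each marginal law gives some half-line a probability in $[\tau/2,1-\tau/2]$. By Chernoff's bound, outside an event of probability $2pe^{-n\tau/16}$, each such half-line and its complement contain at least $n\tau/4$ observations. Then $\sum_it_i^3\le(1-\tau/4)n^3$, and Theorem \ref{thm:main} applies conditionally with $K^2=12/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tests}]
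For $f(x)=x^2$ we have $\mu(f)=-1$ and $\sigma^2(f)=4$. Since $\tr\brho=p$ and $F_y$ has first two moments $1$ and $1+y$,
\begin{equation}\label{eq:sq}
T(x^2)+1=2L_2=\frac2y\sum_{j<k}h_{jk},\qquad h_{jk}=(\s_j^\top\s_k)^2-\frac1N .
\end{equation}
For the determinant, note that $T(x)=0$ and take $f(x)=\log(1+y+\sqrt y\,x)-\sqrt y\,x$. With $\delta$ depending only on $y_0$, we have $\|f\|\le C(y_0)y$. From $1+y+2\sqrt y\cos t=|1+\sqrt ye^{it}|^2$ we get $\hat f_k=-(-\sqrt y)^k/k$ for $k\ge2$. Thus
\[
\mu(f)=\tfrac12\log(1-y)+y,\qquad\sigma^2(f)=-2\log(1-y)-2y\ge y^2 .
\]
The centering is the classical integral $p\int\log x\,dF_y=(p-N)\log(1-y)-p$. Theorem \ref{thm:main} gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $W_0=T(x^2)+1$, as in \eqref{eq:sq}. Since $\E_jh_{jk}=0$, a product of the $h_{jk}$ has mean zero if some index occurs only once.

\emph{Part (i).} In this part, $O(\cdot)$ hides absolute constants. The coordinates of $\s_j$ are negatively associated \citep{JP}. Split a coefficient vector into its positive and negative parts and apply Hoeffding's lemma to each coordinate. This shows that $\sqrt N\s_j$ is sub-Gaussian with an absolute constant. It is also isotropic in $V$, with norm $\sqrt N$.

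Let $\mathcal K$ be the covariance operator of $\s_1\s_1^\top-\bP/N$. It has trace $1-1/N$ and rank at most $N^2$, so
\[
\E h_{12}h_{23}h_{13}=\tr\mathcal K^3\ge(1-1/N)^3N^{-4}.
\]
The variable $\sqrt N\s_1^\top\s_2$ is sub-Gaussian and asymptotically standard normal \citep{HP}, so $N^3\E h_{12}^3\to8$. For large $m$ and an absolute $c_1>0$,
\[
\E W_0^3=\frac8{y^3}\Big[\binom p2\E h_{12}^3+p(p-1)(p-2)\E h_{12}h_{23}h_{13}\Big]\ge\frac{2c_1}m .
\]

Theorems 5.39 and 5.58 of \cite{Ver} treat tall matrices with independent isotropic sub-Gaussian rows, or with such columns of constant norm. They show that, with probability at least $1-2e^{-t^2/C}$, the $m$ singular values of $\sqrt N\bS$ on $V$ lie within $C\sqrt m+t$ of $\sqrt M$. On this event $\max_i|\xi_i|\le C(1+t/\sqrt m)^2$. Apply \eqref{eq:F} to $f(x)=x^2\chi(x/L_0)$, with $L_0$ a large absolute constant, and put $W=F-\E F$ and $v=\var F$. Then $\|W-W_0\|_3=O(m^{-3})$, $\|W\|_4=O(1)$, $v=4+O(1/m)$ and $\E W^3\ge c_1/m$.

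Suppose that $d_K(W_0,Z_1)\le c_0/m$ for some $Z_1\sim N(\mu_1,v_1)$, where $c_0\le1$. Theorem \ref{thm:main} forces $|\mu_1|+|v_1-v|=O(1/m)$. Markov's inequality then gives $d_K(W,Z_1)\le c_0/m+O(m^{-2})$.

Let $\varphi(x)=x^2-v$. Then $\E\varphi(W)=\E\varphi'(W)=0$, and \eqref{eq:smooth} gives $\E W^3=\E(\Gamma-v)\varphi'(W)$. For $b\ge1$ put $\varphi_b(x)=\varphi(x)\chi(x/b)$. We have $\sup|\varphi_b'''|=O(1)$, and the fourth moment bound gives
\[
\E|\varphi_b(W)-\varphi(W)|+\|\varphi_b'(W)-\varphi'(W)\|_2=O(1/b).
\]
The function $\psi(x)=(x-\mu_1)\varphi_b(x)-v_1\varphi_b'(x)$ satisfies $\E\psi(Z_1)=0$. On the other hand, Lemma \ref{lem:stein} with $B=O(1/m)$ gives
\begin{align*}
\E\psi(W)&=\E(\Gamma-v)\varphi_b'(W)+(v-v_1)\E\varphi_b'(W)-\mu_1\E\varphi_b(W)+O(m^{-2})\\
&=\E W^3+O\big(1/(bm)+m^{-2}\big).
\end{align*}
For a large absolute $b$ and large $m$, this is at least $c_1/(2m)$. The total variation of $\psi$ is bounded by a constant $C_b$, so $d_K(W,Z_1)\ge c_1/(2C_bm)$. This is a contradiction when $c_0$ is small.

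\emph{Part (ii).} Let $k_j$ be the number of ones in feature $j$. The event $\mathcal A=\{\max_j|k_j-\sqrt n|\le n^{1/3}\}$ has probability tending to $1$. Condition on counts in $\mathcal A$. The number $H$ of common ones of two features is hypergeometric, and all its factorial moments tend to $1$, uniformly over such counts. We have
\[
\s_j^\top\s_l=\frac{H-k_jk_l/n}{\sqrt{k_j(1-k_j/n)k_l(1-k_l/n)}}.
\]
So the moments of $\sqrt N\s_j^\top\s_l$ converge to those of a centered Poisson variable with parameter $1$, whose fourth moment is $4$. Hence $N^2\E h_{jl}^2\to3$ and $\E h_{jl}^4\le CN^{-4}$.

As $p=N$, it follows that $\E W_0^2\to6$. The nonzero terms of $\E W_0^4$ involve at most four indices, so $\E W_0^4\le C$. Thus, with or without conditioning, $W_0I(\mathcal A)$ has bounded fourth moments and second moments tending to $6$. No subsequence of $W_0$ can converge in law to $N(0,4)$.
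\end{proof}

\end{document}
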